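\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[unicode=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\def\Ker{\textup{Ker}}
\def\Hom{\textup{Hom}}
\def\Max{\textup{Max}\,}
\def\Spec{\textup{Spec}\,}
\def\Pic{\textup{Pic}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\begin{document}
\title{On lifting Hermite rings to B\'ezout domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a commutative ring is a Hermite ring in the sense of Kaplansky iff one of its ultrapowers is a homomorphic image of a B\'ezout domain. The ultrapower cannot be omitted in general, but we show that it can be omitted for countable $\mathbb Q$-algebras. The kernel can be chosen inside the Jacobson radical. Hence a positive first order sentence holds in all B\'ezout domains iff it holds in all Hermite rings, and modulo their Jacobson radicals B\'ezout domains are, up to elementary equivalence, as general as Hermite rings. The recent negative solution of Helmer's problem is one instance of this principle. As another one, we show that Lorenzini's $(SU)_2$ domains lie strictly between elementary divisor domains and B\'ezout domains. The main tool is an extension theorem for places with values in a Hermite ring, which holds in all characteristics and uses no resolution of singularities.
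\end{abstract}

\maketitle

\section{Introduction}\label{S1}

All rings are commutative and unital. For a ring $R$, we write $U(R)$ for its unit group, $J(R)$ for its Jacobson radical, $\Max R$ for its set of maximal ideals and $\Pic(R)$ for its Picard group. A vector over $R$ is \textsl{unimodular} if its entries generate the unit ideal, and $Um(R^n)$ is the set of such vectors in $R^n$. We abbreviate `if and only if' to `iff'.

A \textsl{B\'ezout domain} is an integral domain whose finitely generated ideals are principal. A ring $S$ is a \textsl{Hermite ring} (in the sense of Kaplansky) if each pair $(a,b)\in S^2$ can be written as $(da',db')$ with $d\in S$ and $(a',b')\in Um(S^2)$. A ring over which all matrices have Smith normal forms is an \textsl{elementary divisor ring} (\textsl{EDR}), or an \textsl{EDD} if it is an integral domain.

B\'ezout domains and their homomorphic images are Hermite rings. Counterexamples have been much easier to find among Hermite rings than among B\'ezout domains. Gillman and Henriksen obtained a Hermite ring which is not an \textsl{EDR} in 1956, as a ring of continuous functions (see \cite{GH1}, Ex.\ 4.11). Helmer's question of 1943 (see \cite{hel}), whether each B\'ezout domain is an \textsl{EDD}, was answered in the negative only in 2026, by H\"agg and M\"ortberg \cite{HM}. Intermediate classes of rings were introduced by Lorenzini \cite{lor} and by C\u{a}lug\u{a}reanu, Pop and Vasiu \cite{CPV}, and the latter authors ask which classes of B\'ezout domains other than \textsl{EDD}s exist. In this paper we give a general method for passing from an arbitrary Hermite ring to a B\'ezout domain.

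\begin{definition}\label{def1}
A B\'ezout lift of a ring $S$ is a surjective homomorphism $\rho:R\rightarrow S$ such that $R$ is a B\'ezout domain and $\Ker(\rho)\subseteq J(R)$.
\end{definition}

Our main result is proved in Subsection \ref{S41}.

\begin{theorem}\label{TH1}
For a nonzero ring $S$ the following statements are equivalent:

\medskip \textbf{(1)} The ring $S$ is a Hermite ring.

\smallskip \textbf{(2)} Some elementary extension $S'$ of $S$ has a B\'ezout lift $\rho:R\rightarrow S'$.

\smallskip \textbf{(3)} Some ultrapower of $S$ is a homomorphic image of a B\'ezout domain.

\medskip
Moreover, if $S$ is an algebra over a B\'ezout domain $D$ (e.g., $\mathbb Z$ or a field), then in (2) we can assume that $R$ contains $D$, that $\rho$ is $D$-linear, and that the field of fractions of $R$ is purely transcendental over that of $D$.
\end{theorem}

One cannot take $S'=S$ in general. Indeed, Fuchs and Shelah \cite{FS}, answering a question of Kaplansky, proved that some ring whose ideals are totally ordered is not an image of a valuation domain. Such a ring is a local Hermite ring, and by localizing we see that it is not an image of a B\'ezout domain either. The next theorem, proved in Subsection \ref{S42}, shows that this does not happen for countable $\mathbb Q$-algebras.

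\begin{theorem}\label{TH2}
A nonzero countable $\mathbb Q$-algebra is a Hermite ring iff it has a B\'ezout lift. The lift can be chosen to be countable.
\end{theorem}

We do not know if Theorem \ref{TH2} holds for all countable rings. The following consequences need only Theorem \ref{TH1}, except for the last sentence of Corollary \ref{C1}.

A first order sentence in the language of rings is \textsl{positive} if it is built from equations using only $\wedge$, $\vee$, $\forall$ and $\exists$. Statements of the form `each matrix of a given size is equivalent to a matrix of a given shape' are positive.

\begin{definition}\label{def2}
A class $\mathcal C$ of nonzero Hermite rings is residual if it is closed under elementary equivalence and if, for each Hermite ring $R$ and each ideal $\fa\subseteq J(R)$, we have $R\in\mathcal C$ iff $R/\fa\in\mathcal C$.
\end{definition}

Boolean combinations of residual classes are residual. Unimodularity can be tested modulo $J(R)$, so a first order condition all of whose basic formulas assert that some vectors are unimodular defines a residual class. Stable range $1$ is such a condition. So is Kaplansky's condition: for each $(a,b,c)\in Um(R^3)$ there exists $(e,f)\in R^2$ with $(ae,be+cf)\in Um(R^2)$. It singles out the \textsl{EDR}s among Hermite rings (see \cite{kap}, Thm.\ 5.2 and \cite{GH2}). The following transfer principle is proved in Subsection \ref{S43}.

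\begin{corollary}\label{C1}
The following properties hold:

\medskip \textbf{(1)} A positive sentence holds in all B\'ezout domains iff it holds in all Hermite rings.

\smallskip \textbf{(2)} Each nonempty residual class contains a B\'ezout domain. Thus an implication between two residual classes holds for B\'ezout domains iff it holds for Hermite rings.

\smallskip \textbf{(3)} A nonzero ring $S$ is elementarily equivalent to $R/J(R)$ for some B\'ezout domain $R$ iff $S$ is a Hermite ring and $J(S)=0$. If $S$ is a countable $\mathbb Q$-algebra, `elementarily equivalent' can be replaced by `isomorphic'.
\end{corollary}

For residual classes, part (2) answers the question of \cite{CPV}: those that occur among B\'ezout domains are exactly those that occur among Hermite rings.

\begin{example}\normalfont\label{EX1}
The Hermite rings that are not \textsl{EDR}s form a residual class, which is nonempty by \cite{GH1}. Hence Corollary \ref{C1}(2) gives a new proof of the theorem of \cite{HM}. In the other direction, a criterion for a B\'ezout domain to be an \textsl{EDD} that is expressed through unimodularity, such as criterion (3) in the abstract of \cite{CPV3}, holds for all Hermite rings.
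\end{example}

For $n\ge 2$, a ring $R$ is an $(SU)_n$ \textsl{ring} if for each $n\times n$ matrix $A$ over $R$ there exists $N\in GL_n(R)$ such that $AN$ is symmetric. Each \textsl{EDR} is an $(SU)_n$ ring and each $(SU)_n$ ring is a Hermite ring (see \cite{lor}, Prop.\ 3.1). It is shown in \cite{CPV} that an $(SU)_2$ ring $R$ is an \textsl{EDR} provided that, for all $a\in R$, the self-dual projective $R/Ra$-modules of rank $1$ with two generators are free. The next result, proved in Section \ref{S5}, shows that this proviso cannot be dropped and that neither implication can be reversed for $n=2$, even for integral domains.

\begin{corollary}\label{C2}
The following properties hold:

\medskip \textbf{(1)} There exists a B\'ezout domain which is an $(SU)_2$ ring but not an \textsl{EDD}. It can be chosen so that $a^2+b^2$ is a unit for each unimodular pair $(a,b)$.

\smallskip \textbf{(2)} There exists a B\'ezout domain which is not an $(SU)_n$ ring for any $n\ge 2$.
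\end{corollary}

\subsection{Earlier work and structure of the paper}\label{S11}

The problem of presenting rings with zero divisors as images of domains with similar ideal theory is an old one. Hungerford \cite{hun} treated principal ideal rings, and Boisen and Larsen \cite{BL} studied the images of Pr\"ufer domains. Recently Zhang and Qi \cite{ZQ} proved that each von Neumann regular ring is the quotient of a B\'ezout domain by its Jacobson radical. Their domain, like ours, is an intersection of valuation rings of a rational function field. Their construction uses the clopen partitions of the spectrum of a von Neumann regular ring. A general Hermite ring can have nilpotents, a connected spectrum and a nontrivial Picard group. In the last case no B\'ezout lift is complete, or even henselian, along its kernel.

The construction of \cite{HM} principalizes ideals in a tower of smooth $\mathbb Q$-algebras while keeping track of a compact set of real points. The proof of Theorem \ref{TH2} follows the same plan, with a point with values in $S$ in place of the compact set. The proof of Theorem \ref{TH1} is different. We extend a `place' with values in $S$ from a field $K$ to $K(X)$, one irreducible polynomial at a time, in order of degree. At each step the new relations follow from linear and binomial ones, and these can be solved in a Hermite ring. The order of the steps and the valuation used in Lemma \ref{L5} come from the theory of key polynomials and minimal pairs (see \cite{mac}, \cite{APZ} and \cite{NS}). Lemma \ref{L4} is a version of the principalization of monomial ideals by blowups of codimension $2$ (cf.\ \cite{gow}). We include proofs of both.

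Section \ref{S2} collects basic facts. Section \ref{S3} proves the extension theorem for places. Section \ref{S4} proves Theorems \ref{TH1} and \ref{TH2} and Corollary \ref{C1}. Section \ref{S5} contains the examples needed for Corollary \ref{C2}, and Section \ref{S6} lists open problems.

\section{Terminology and basic facts}\label{S2}

\subsection{On Hermite rings}\label{S21}

Let $S$ be a Hermite ring. Its quotients are Hermite rings and its finitely generated ideals are principal. Each matrix over $S$ becomes triangular after right multiplication by an invertible matrix (see \cite{GH2}, Thm.\ 3), so each finitely generated submodule of $S^r$ is generated by $r$ elements. Also, $S$ has stable range at most $2$ (see \cite{MM}, Prop.\ 8(i)): if $r\ge 2$ and $(x_1,\ldots,x_r,b)$ is unimodular, then so is $(x_1+q_1b,\ldots,x_r+q_rb)$ for suitable $q_i\in S$.

For Theorem \ref{TH2} we need the last property for projective modules. An element $x$ of a finitely generated projective $S$-module $P$ is \textsl{unimodular modulo} an ideal $\fb$ if $x\notin\fm P$ for each $\fm\in\Max S$ that contains $\fb$.

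\begin{lemma}\label{L1}
Let $P$ be a finitely generated projective module of constant rank $r\ge 2$ over a Hermite ring $S$. If $x\in P$ is unimodular modulo $\fb$, then $x+\fb P$ contains a unimodular element.
\end{lemma}

\begin{proof}
If $P$ is free, this is the stable range property. In general, choose $a_1,\ldots,a_k$ that generate the unit ideal and are such that each $P[1/a_i]$ is free. Let $\fa_i$ be the kernel of $S\rightarrow S[1/a_i]$; so $\bigcap_i\fa_i=0$. The projective $S/\fa_i$-module $P/\fa_iP$ embeds in $P[1/a_i]\cong S[1/a_i]^r$. After clearing denominators it embeds in $(S/\fa_i)^r$. Hence it is generated by $r$ elements and thus it is free.

Let $\fb_0:=\fb$ and $\fb_i:=\fb_{i-1}\cap\fa_i$. Assume that $x$ is unimodular modulo $\fb_{i-1}$. By the free case over $S/\fa_i$, there exists $y\in\fb_{i-1}P$ such that $x+y$ is unimodular modulo $\fa_i$. It is also unimodular modulo $\fb_{i-1}$, hence modulo $\fb_i$. As $\fb_k=0$, the lemma follows after $k$ steps.
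\end{proof}

\subsection{On saturated rings}\label{S22}

We use the following standard facts (see \cite{CK}, Chs.\ 3 to 6). Let $\kappa$ be an infinite cardinal.

\smallskip \textbf{(1)} Each ring has a $\kappa^+$-saturated elementary extension. In a $\kappa^+$-saturated ring, a system of at most $\kappa$ polynomial equations has a solution if each of its finite subsystems has one.

\smallskip \textbf{(2)} The union of an elementary chain is an elementary extension of each of its terms.

\smallskip \textbf{(3)} A ring is elementarily equivalent to its ultrapowers. Elementarily equivalent rings have isomorphic ultrapowers (the Keisler--Shelah theorem).

\smallskip
Being a Hermite ring and being a B\'ezout domain are first order properties.

\subsection{On localizing along a homomorphism}\label{S23}

Let $\cO$ be an integral domain and let $\pi:\cO\rightarrow S$ be a homomorphism to a nonzero ring. For $\fm\in\Max S$, let $\cO_\fm$ be the localization of $\cO$ at $\pi^{-1}(\fm)$ and let $\pi_\fm:\cO_\fm\rightarrow S_\fm$ be the induced local homomorphism. Let $\widetilde\cO:=\bigcap_{\fm}\cO_\fm$, taken in the field of fractions of $\cO$.

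\begin{lemma}\label{L2}
The map $\pi$ extends uniquely to a homomorphism $\pi:\widetilde\cO\rightarrow S$ compatible with all the $\pi_\fm$. An element $f\in\widetilde\cO$ is a unit iff $\pi(f)$ is a unit.
\end{lemma}

\begin{proof}
For $f\in\widetilde\cO$, the ideal $\{b\in\cO\mid bf\in\cO\}$ lies in no $\pi^{-1}(\fm)$. So there exist elements $b_i$ of it and $s_i\in S$ with $\sum_i s_i\pi(b_i)=1$. The image of $\sum_i s_i\pi(b_if)$ in each $S_\fm$ is $\pi_\fm(f)$. As $S\rightarrow\prod_\fm S_\fm$ is injective, the first assertion follows. If $\pi(f)$ is a unit, then $f$ is a unit of each $\cO_\fm$, hence of $\widetilde\cO$.
\end{proof}

\section{On extending places}\label{S3}

In this section $S$ is a nonzero Hermite ring. Subsection \ref{S31} defines places. Subsections \ref{S32} and \ref{S33} contain the global and the local tools (respectively), which are combined in Subsection \ref{S34}.

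\subsection{Places}\label{S31}

Let $C$ be an integral domain with field of fractions $E$ and let $\Sigma$ be a subgroup of $U(E)$. Let $\cF(\Sigma)$ be the set of finite nonempty subsets of $\Sigma$. We take one indeterminate $t_I$ for each $I\in\cF(\Sigma)$ and define
$$\cO(C,\Sigma):=C[\sigma t_I\mid \sigma\in I\in\cF(\Sigma)]\subseteq E[t_I\mid I\in\cF(\Sigma)].$$

\begin{definition}\label{def3}
A place of $(C,\Sigma)$ with values in $S$ is a homomorphism $\pi:\cO(C,\Sigma)\rightarrow S$ such that $\bigl(\pi(\sigma t_I)\bigr)_{\sigma\in I}$ is unimodular for each $I\in\cF(\Sigma)$.
\end{definition}

Thus a place specializes points of projective spaces with coordinates in $\Sigma$ to unimodular vectors over $S$, respecting all multihomogeneous equations over $C$. If $C\subseteq C'$ and $\Sigma\subseteq\Sigma'$, then $\cO(C,\Sigma)\subseteq\cO(C',\Sigma')$, so we can speak about extensions of places. The union of a chain of places is a place.

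We fix a place $\pi$, write $\cO:=\cO(C,\Sigma)$, and use the notation of Subsection \ref{S23}. For all $I$ and $\fm$, at least one $\sigma t_I$ with $\sigma\in I$ is a unit of $\cO_\fm$. Hence
\begin{equation}\label{EQ1}
\sum_{\sigma\in I}\sigma\cO_\fm=t_I^{-1}\cO_\fm,
\end{equation}
and this module is generated by one element of $I$. Taking $I=\{1,\sigma\}$, we see that for each $\sigma\in\Sigma$ either $\sigma$ or $\sigma^{-1}$ belongs to $\cO_\fm$.

Let $\Lambda$ be the multiplicative group generated by $\Sigma$ and the $t_I$, and let $\Lambda^+:=\Lambda\cap\widetilde\cO$.

\begin{lemma}\label{L3}
For $\lambda,\lambda'\in\Lambda$ there exists $\mu\in\Lambda$ such that for all $\fm\in\Max S$ we have
$$\lambda\cO_\fm+\lambda'\cO_\fm=\mu\cO_\fm\qquad\text{and}\qquad\lambda\cO_\fm\cap\lambda'\cO_\fm=\lambda\lambda'\mu^{-1}\cO_\fm.$$
In particular, $\lambda/\mu,\lambda'/\mu\in\Lambda^+$ and $\bigl(\pi(\lambda/\mu),\pi(\lambda'/\mu)\bigr)\in Um(S^2)$.
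\end{lemma}

\begin{proof}
After multiplying $\lambda$ and $\lambda'$ by the same element of $\Lambda$, we can assume that no $t_I$ occurs in them with a positive exponent. If $\lambda=\sigma t_{I_1}^{-1}\cdots t_{I_k}^{-1}$, then by (\ref{EQ1}) the product set $H:=\sigma I_1\cdots I_k\in\cF(\Sigma)$ generates $\lambda\cO_\fm$ for all $\fm$. Let $H'$ be defined similarly for $\lambda'$. By (\ref{EQ1}), $\mu:=t_{H\cup H'}^{-1}$ satisfies the first identity. As $\cO_\fm$ is local, $\lambda/\mu$ or $\lambda'/\mu$ is a unit of it, which gives the other assertions.
\end{proof}

\subsection{Charts}\label{S32}

Let $M$ be a commutative monoid with a multiplicative map $M\rightarrow S$. We call two elements of $M$ \textsl{coprime} if their images form a unimodular pair; divisors of coprime elements are coprime. We assume that all $a,b\in M$ can be written as $a=da'$ and $b=db'$ with $a'$ and $b'$ coprime. This holds for $M=S$, as $S$ is a Hermite ring, and for $M=\Lambda^+$, by Lemma \ref{L3}.

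A \textsl{chart} on a multiplicative abelian group $G$, with values in $M$, is a finite family of pairs $(y_j,v_j)$ with $y_j\in M$ and $v_j\in\Hom(G,\mathbb Z)$. We call $g\in G$ \textsl{effective} if $v_j(g)\ge 0$ for all $j$, and then we put $y^g:=\prod_j y_j^{v_j(g)}$. We call $g$ \textsl{split} if $y_j$ and $y_k$ are coprime whenever $v_j(g)>0>v_k(g)$.

To \textsl{refine} a chart at two indices $j\neq k$, we write $y_j=dy_j'$ and $y_k=dy_k'$ with $y_j'$ and $y_k'$ coprime, we replace $y_j$ and $y_k$ by $y_j'$ and $y_k'$, and we add the pair $(d,v_j+v_k)$. An effective $g$ stays effective and $y^g$ does not change. If $M$ lies in a group, then $y^g$ is defined and does not change for all $g\in G$.

\begin{lemma}\label{L4}
Given a chart and a finite subset $W$ of $G$, after finitely many refinements all elements of $W$ are split.
\end{lemma}

\begin{proof}
Fix $g\in G$ and let $a_j:=v_j(g)$. We call a pair of indices $(p,q)$ \textsl{bad}, of \textsl{weight} $a_p-a_q$, if $a_p>0>a_q$ and $y_p$, $y_q$ are not coprime. We refine at $j$ and $k$ and denote the new index by $l$. Each new $y_p$ divides the old one, and $y_l$ divides the old $y_j$ and $y_k$. Therefore:

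\smallskip
(i) a bad pair that does not involve $l$ was bad before;

(ii) if $(l,q)$ is bad, then $(j,q)$ or $(k,q)$ was bad before;

(iii) if $(p,l)$ is bad, then $(p,j)$ or $(p,k)$ was bad before.

\smallskip\noindent
So a split element stays split, and we can assume that $W=\{g\}$.

If $g$ is not split, we refine at a bad pair $(j,k)$ of the largest weight $N$. Then $(j,k)$ is no longer bad, and $a_k<a_l<a_j$. In case (ii) the old bad pair is $(j,q)$ and in case (iii) it is $(p,k)$, and in both cases the new pair has smaller weight than the old one. Thus the number of bad pairs of weight $N$ decreases and none of larger weight appears. We conclude by induction on $N$ and on this number.
\end{proof}

\subsection{Two local lemmas}\label{S33}

Let $K$ be a field. We call a set $\cP$ of monic irreducible polynomials in $K[X]$ \textsl{initial} if it is empty, or if it contains $X$ and contains, together with each of its members, all monic irreducible polynomials of smaller degree. Let $\Sigma_\cP$ be the subgroup of $U(K(X))$ generated by $U(K)$ and $\cP$.

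In this subsection $\cP$ is initial, $\Sigma:=\Sigma_\cP$, and $\nu$ is a valuation of $K(X)$ with $\nu(X)\ge 0$. Let $B$ be the ring generated by $X$ and $\Sigma$. Let $A$ be its subring generated by $X$ and $\{\sigma\in\Sigma\mid\nu(\sigma)\ge 0\}$. The following is a form of Gauss' lemma.

\begin{lemma}\label{L5}
If $b_1,b_2\in B\setminus\{0\}$ and $b_1b_2\in A$, then there exists $\sigma\in\Sigma$ such that $\sigma b_1\in A$ and $\sigma^{-1}b_2\in A$.
\end{lemma}

\begin{proof}
If $\cP$ is empty, then $B=K[X]$ and $A=V[X]$ for a valuation ring $V$ of $K$. By the usual Gauss lemma we can take $\sigma^{-1}$ to be a coefficient of $b_1$ of least value.

Assume that $X\in\cP$. We can write $b_1b_2=\sum_i\sigma_i$ with $\sigma_i\in\Sigma$ and $\nu(\sigma_i)\ge 0$. We also write $b_j=f_j/g_j$ with $f_j\in K[X]$ and $g_j$ a product of members of $\cP$. Let $\mathcal Q\subseteq\cP$ be a finite nonempty set such that $g_1$, $g_2$ and all $\sigma_i$ lie in the group generated by $U(K)$ and $\mathcal Q$. We extend $\nu$ to $\bar K(X)$, where $\bar K$ is an algebraic closure of $K$. Let $\delta_0$ be the largest value $\nu(X-b)$ with $b$ a root of a member of $\mathcal Q$.

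Among the members of $\cP$ that have a root $a$ with $\nu(X-a)\ge\delta_0$, let $Q$ be one of least degree. Let $a$ be a root of $Q$ for which $\delta:=\nu(X-a)$ is largest. As $\cP$ is initial, each nonzero $r\in K[X]$ with $\deg r<\deg Q$ belongs to $\Sigma$, and each root $b$ of it satisfies $\nu(X-b)<\delta$, hence $\nu(X-b)=\nu(a-b)$. Therefore
\begin{equation}\label{EQ2}
\nu(r)=\nu\bigl(r(a)\bigr).
\end{equation}

Let $w$ be the Gauss valuation of $\bar K(X)$ defined by
$$w\Bigl(\sum_i c_i(X-a)^i\Bigr):=\min_i\bigl(\nu(c_i)+i\delta\bigr).$$
If $b\in\bar K$ and $\nu(X-b)\le\delta$, then $w(X-b)=\min\{\delta,\nu(a-b)\}=\nu(X-b)$. So $w$ and $\nu$ agree on $Q$, on the members of $\mathcal Q$, and on the polynomials $r$ above. In particular, $w(b_1b_2)\ge\min_i w(\sigma_i)\ge 0$.

Let $f\in K[X]$ and write $f=qQ+r$ with $\deg r<\deg Q$. If $r\neq 0$, then (\ref{EQ2}) gives $w(r)=\nu(r(a))=\nu(f(a))\ge w(f)$. So in all cases $w(r)\ge w(f)$ and $w(qQ)\ge w(f)$. By induction on $\deg f$, all terms of the expansion $f=\sum_i r_iQ^i$, with $\deg r_i<\deg Q$, satisfy $w(r_iQ^i)\ge w(f)$.

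Applying this to $f_j$, we write $b_j$ as a sum of elements $\tau\in\Sigma$ with $\nu(\tau)=w(\tau)\ge w(b_j)$. Equality holds for at least one summand, as $w$ is a valuation. Let $\sigma^{-1}$ be a summand of $b_1$ of value $w(b_1)$. Then $\sigma b_1\in A$. Also, $\sigma^{-1}b_2$ is a sum of elements of $\Sigma$ of value at least $w(b_1)+w(b_2)\ge 0$, so it belongs to $A$.
\end{proof}

Let $F\in K[X]$ be nonzero and let $P:=A\cap\{\sigma F^k\mid\sigma\in\Sigma,\ k\ge 0\}$. The next lemma says that over $A$, the relations between elements of the form $\sigma F^k$ follow from the multiplicative ones.

\begin{lemma}\label{L6}
Let $P'$ be a submonoid of $\{\sigma F^k\mid\sigma\in\Sigma,\ k\in\mathbb Z\}$ that contains $P$. Let $T$ be a ring, let $\varphi:A\rightarrow T$ be a ring homomorphism, and let $\chi:P'\rightarrow T$ be a multiplicative map that agrees with $\varphi$ on $P$. Then $\varphi$ and $\chi$ extend to a ring homomorphism $A[P']\rightarrow T$.
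\end{lemma}

\begin{proof}
It suffices to show that $\sum_{i=1}^n a_ip_i=0$, with $a_i\in A$ and $p_i\in P'$, implies $\sum_{i=1}^n\varphi(a_i)\chi(p_i)=0$. We use induction on $n$. We can assume that all $a_i$ are nonzero and that $n\ge 2$. We write $p_i=\sigma_iF^{e_i}$ with $e_1\le\cdots\le e_n$.

The relation shows that $a_1=F^{e_2-e_1}b$ with $b\in B$. By Lemma \ref{L5} we have $a_1=ap$ with $a\in A$ and $p=\sigma F^{e_2-e_1}\in P$. As $\varphi(a_1)\chi(p_1)=\varphi(a)\chi(pp_1)$, we can replace $(a_1,p_1)$ by $(a,pp_1)$. So we can assume that $\tau:=p_1/p_2\in\Sigma$. After interchanging the first two terms if needed, $\nu(\tau)\ge 0$ and thus $\tau\in P$. Then
$$a_1p_1+a_2p_2=(a_1\tau+a_2)p_2,\qquad \varphi(a_1)\chi(p_1)+\varphi(a_2)\chi(p_2)=\varphi(a_1\tau+a_2)\chi(p_2),$$
and the inductive hypothesis applies.
\end{proof}

\subsection{The extension theorem}\label{S34}

Let $C_0$ be an integral domain with field of fractions $K$ and let $C:=C_0[X]$. Let $\cP$ be initial and let $F\notin\cP$ be a monic irreducible polynomial. We put $\Sigma:=\Sigma_\cP$ and $\Sigma':=\Sigma\times F^{\mathbb Z}$. Let $\pi$ be a place of $(C,\Sigma)$ with values in $S$, and let $\cO$, $\Lambda$, $\Lambda^+$ be as in Subsection \ref{S31}.

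We call $I\in\cF(\Sigma)$ \textsl{admissible} if $Ft_I\in\cO$. For instance, the set of nonzero coefficients of $F$ is admissible. We consider the following system of conditions on elements $x_{H,\sigma}\in S$, indexed by $\sigma\in H\in\cF(\Sigma')$:

\medskip \textbf{(a)} Each vector $x_H:=(x_{H,\sigma})_{\sigma\in H}$ is unimodular.

\smallskip \textbf{(b)} If $\sigma_i,\tau_i\in H_i$ for $1\le i\le r$ and $\prod_i\sigma_i=\prod_i\tau_i$, then $\prod_i x_{H_i,\sigma_i}=\prod_i x_{H_i,\tau_i}$.

\smallskip \textbf{(c)} If $\sigma\in I\in\cF(\Sigma)$, then $x_{I,\sigma}=\pi(\sigma t_I)$.

\smallskip \textbf{(d)} If $I$ is admissible and $\sigma\in I\cup\{F\}$, then $x_{I\cup\{F\},\sigma}=\pi(\sigma t_I)$.

\medskip\noindent
After adding unknowns that witness (a), this is a system of polynomial equations.

\begin{proposition}\label{PR1}
Each finite part of the system (a) to (d) has a solution in $S$.
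\end{proposition}

\begin{proof}
Let $\mathcal H\subseteq\cF(\Sigma')$ be finite. We construct vectors $x_H$, $H\in\mathcal H$, that satisfy all conditions involving only them. Let $\mathcal I\subseteq\cF(\Sigma)$ be a finite family that contains $\mathcal H\cap\cF(\Sigma)$, all admissible $I$ with $I\cup\{F\}\in\mathcal H$, and at least one admissible set.

By Lemma \ref{L3} there exists $c\in\Lambda$ such that $c\cO_\fm=\bigcap_I t_I^{-1}\cO_\fm$ for all $\fm$, where $I$ runs through the admissible members of $\mathcal I$. For these $I$ we have $ct_I\in\Lambda^+$ and $F\in t_I^{-1}\cO$. Hence $z:=F/c\in\widetilde\cO$. We consider the finite set
$$W:=\{\sigma t_I\mid\sigma\in I\in\mathcal I\}\cup\{ct_I\mid I\in\mathcal I\text{ admissible}\}\subseteq\Lambda^+.$$
Let $G$ be a finitely generated subgroup of $\Lambda$ that contains $c$, contains $I$ and $t_I$ for all $I\in\mathcal I$, and is such that $G':=G\times z^{\mathbb Z}$ contains all members of $\mathcal H$.

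\smallskip
\textbf{Step 1.} \emph{There exists a chart on $G$ with values in $\Lambda^+$ such that all elements of $W$ are effective and $u(g):=g/y^g$ is a unit of $\widetilde\cO$ for all $g\in G$.}

The torsion elements of $G$ are roots of unity in $\Sigma$, hence they are units of each $\cO_\fm$. Let $g_1,\ldots,g_r$ be a basis of a complement of the torsion subgroup, and let $g_1^*,\ldots,g_r^*\in\Hom(G,\mathbb Z)$ be the dual basis. By Lemma \ref{L3} we can write $g_i=a_i/b_i$ with $a_i,b_i\in\Lambda^+$. The pairs $(a_i,g_i^*)$ and $(b_i,-g_i^*)$ form a chart for which each $u(g)$ is a unit. Refinements do not change $u$, so by Lemma \ref{L4} we can assume that all elements of $W$ are split.

Let $g\in W$ and assume that $v_k(g)<0$. If $\pi(y_k)\in\fm$ for some $\fm$, then each $y_j$ with $v_j(g)>0$ is a unit of $\cO_\fm$. So $g^{-1}$ lies in the maximal ideal of $\cO_\fm$, which contradicts $g\in\cO_\fm$. Thus $y_k$ is a unit of $\widetilde\cO$. Deleting all pairs $(y_k,v_k)$ with $y_k$ a unit gives the required chart.

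\smallskip
\textbf{Step 2.} We extend $u$ and the $v_j$ to $G'$ by $u(z):=1$ and $v_j(z):=0$. We add the pair $(z,v_0)$, where $v_0$ is the exponent of $z$, and then we apply $\pi$. We get a chart on $G'$ with values in $S$, still denoted by $(y_j,v_j)$, and a homomorphism $\bar u:=\pi\circ u:G'\rightarrow U(S)$. Note that $Ft_I=z\cdot ct_I$. So if $I\in\mathcal I$ and either $\sigma\in I$, or $\sigma=F$ and $I$ is admissible, then
\begin{equation}\label{EQ3}
\sigma t_I\text{ is effective}\qquad\text{and}\qquad\pi(\sigma t_I)=\bar u(\sigma t_I)\,y^{\sigma t_I}.
\end{equation}
Refinements preserve (\ref{EQ3}). By Lemma \ref{L4} for $M=S$, we can assume that $\tau/\sigma$ is split whenever $\sigma,\tau\in H\in\mathcal H$. For $\sigma\in H\in\mathcal H$ we define
$$m_j(H):=\min_{\tau\in H}v_j(\tau),\qquad x_{H,\sigma}:=\bar u(\sigma)\prod_j y_j^{v_j(\sigma)-m_j(H)}.$$

Condition (b) holds as $\bar u$ and the $v_j$ are homomorphisms. To check (a), fix $\fm$ and let $Y:=\{j\mid y_j\in\fm\}$. No two $y_j$ with $j\in Y$ are coprime. So the vectors $(v_j(\sigma))_{j\in Y}$, $\sigma\in H$, are totally ordered for the componentwise order. If $\sigma$ gives the least one, then $x_{H,\sigma}\notin\fm$.

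Finally, assume that $H=I\in\mathcal I$, or that $H=I\cup\{F\}$ with $I\in\mathcal I$ admissible. By (\ref{EQ3}), the integers $m_j(H)+v_j(t_I)$ are nonnegative and for all $\sigma\in H$ we have
$$\pi(\sigma t_I)=e\,x_{H,\sigma},\qquad\text{where}\quad e:=\bar u(t_I)\prod_j y_j^{m_j(H)+v_j(t_I)}.$$
As the left hand sides generate the unit ideal, $e\in U(S)$. Replacing $x_H$ by $ex_H$ preserves (a) and (b) and gives (c) and (d).
\end{proof}

\begin{proposition}\label{PR2}
If $(x_{H,\sigma})$ is a solution in $S$ of the whole system (a) to (d), then $\pi$ extends to a place of $(C,\Sigma')$ that maps each $\sigma t_H$ to $x_{H,\sigma}$.
\end{proposition}

\begin{proof}
Fix $\fm\in\Max S$. We choose a valuation ring of the field of fractions of $\cO$ that dominates $\cO_\fm$, and we let $\nu$ be the induced valuation of $K(X)$. For $\sigma\in\Sigma$, either $\sigma\in\cO_\fm$ or $\sigma^{-1}$ lies in the maximal ideal of $\cO_\fm$. So $\nu(\sigma)\ge 0$ iff $\sigma\in\cO_\fm$. Also $\nu(X)\ge 0$. Thus Subsection \ref{S33} applies, and its ring $A$ satisfies $C\subseteq A\subseteq\cO_\fm$. Let $\varphi:A\rightarrow S_\fm$ be the restriction of $\pi_\fm$.

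Let $M'$ be the monoid generated by the $\sigma t_H$ with $\sigma\in H\in\cF(\Sigma')$. By (b), the rule $\sigma t_H\mapsto x_{H,\sigma}$ defines a multiplicative map $x:M'\rightarrow S$. Let $P'$ be the monoid of those elements of $\Sigma'$ that can be written as $a/b$ with $a,b\in M'$ and $x(b)\notin\fm$. The rule $\chi(a/b):=x(a)/x(b)$ gives a well defined multiplicative map $\chi:P'\rightarrow S_\fm$.

We check that $P\subseteq P'$ and that $\chi=\varphi$ on $P$. By Lemma \ref{L5} and induction on the exponent of $F$, the monoid $P$ is generated by its elements of the forms $\sigma$ and $\sigma F$ with $\sigma\in\Sigma$.

If $\sigma\in A$, let $I:=\{1,\sigma\}$. By (\ref{EQ1}), $t_I$ is a unit of $\cO_\fm$. So by (c) we have $\sigma=\sigma t_I/t_I\in P'$ and $\chi(\sigma)=\pi(\sigma t_I)/\pi(t_I)=\varphi(\sigma)$.

If $\sigma F\in A$, we write $\sigma F=\sum_i\sigma_iX^{e_i}$ with $\sigma_i\in\Sigma\cap\cO_\fm$ and $e_i\ge 0$. Let $I$ consist of $\sigma^{-1}$ and the $\sigma^{-1}\sigma_i$. Then $Ft_I=\sum_i(\sigma^{-1}\sigma_it_I)X^{e_i}\in\cO$, so $I$ is admissible. By (\ref{EQ1}), $\sigma^{-1}t_I$ is a unit of $\cO_\fm$. With $H:=I\cup\{F\}$, condition (d) gives
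$$\sigma F=\frac{Ft_H}{\sigma^{-1}t_H}\in P'\qquad\text{and}\qquad\chi(\sigma F)=\frac{\pi(Ft_I)}{\pi(\sigma^{-1}t_I)}=\varphi(\sigma F).$$

By Lemma \ref{L6}, $\varphi$ and $\chi$ extend to a homomorphism $\psi:A[P']\rightarrow S_\fm$. For each $H\in\cF(\Sigma')$ we use (a) to choose $\sigma_H\in H$ with $x_{H,\sigma_H}\notin\fm$. For all $\tau\in H$ we have $\tau/\sigma_H\in P'$ and $\psi(\tau/\sigma_H)=x_{H,\tau}/x_{H,\sigma_H}$. Thus $\cO(C,\Sigma')$ is contained in the polynomial ring over $A[P']$ in the indeterminates $\sigma_Ht_H$. We extend $\psi$ to this polynomial ring by $\sigma_Ht_H\mapsto x_{H,\sigma_H}$. The resulting homomorphism $\cO(C,\Sigma')\rightarrow S_\fm$ agrees with $\pi$ on $C$ and maps each $\tau t_H$ to $x_{H,\tau}$.

So each polynomial relation over $C$ between the $\tau t_H$ is satisfied by the $x_{H,\tau}$ in all $S_\fm$, hence in $S$. This gives a homomorphism $\cO(C,\Sigma')\rightarrow S$. It is a place by (a) and it extends $\pi$ by (c).
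\end{proof}

\begin{theorem}\label{TH3}
Let $\kappa$ be an infinite cardinal and let $S$ be a nonzero $\kappa^+$-saturated Hermite ring. Let $C_0$ be an integral domain of cardinality at most $\kappa$, with field of fractions $K$. Let $(s_\alpha)$ be a family of at most $\kappa$ elements of $S$ and let $(X_\alpha)$ be a family of indeterminates. Then each place of $(C_0,U(K))$ with values in $S$ extends to a place of $\bigl(C_0[(X_\alpha)],U(K((X_\alpha)))\bigr)$ that maps each $X_\alpha$ to $s_\alpha$.
\end{theorem}

Here $K((X_\alpha))$ denotes the field of rational functions in the family $(X_\alpha)$.

\begin{proof}
By transfinite induction it suffices to treat one indeterminate $X$ and one element $s\in S$. As $\cO(C_0[X],U(K))=\cO(C_0,U(K))[X]$, the place extends to $(C_0[X],U(K))$ by $X\mapsto s$. We well order the monic irreducible polynomials of $K[X]$ so that $X$ comes first and the degree never decreases. Each initial segment is an initial set. We adjoin the polynomials one at a time, taking unions at limit ordinals. At each successor step, the system (a) to (d) consists of at most $\kappa$ equations. It has a solution by Proposition \ref{PR1} and saturation, and the place extends by Proposition \ref{PR2}. In the end the group $\Sigma$ is $U(K(X))$.
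\end{proof}

\section{Proofs of the main results}\label{S4}

\subsection{Proof of Theorem \ref{TH1}}\label{S41}

We prove $(1)\Rightarrow(2)$ together with the last assertion. Let $S$ be a nonzero Hermite ring which is an algebra over the B\'ezout domain $D$; we can always take $D=\mathbb Z$. Let $S_0:=S$, $C_0:=D$, and let $K_0$ be the field of fractions of $D$. For $I\in\cF(U(K_0))$, let $d_I$ generate the fractional ideal of $D$ generated by $I$. The substitution $t_I\mapsto d_I^{-1}$ defines a place of $(C_0,U(K_0))$ with values in $D$. Composing it with $D\rightarrow S$, we get a place $\pi_0$ with values in $S_0$.

Assume that we have a place $\pi_n$ of $(C_n,U(K_n))$ with values in an elementary extension $S_n$ of $S$, where $K_n$ is the field of fractions of $C_n$. Let $\kappa\ge|C_n|+|S_n|$ be infinite and let $S_{n+1}$ be a $\kappa^+$-saturated elementary extension of $S_n$. Let $C_{n+1}$ be the polynomial ring over $C_n$ in new indeterminates $X_{n,s}$, $s\in S_n$. By Theorem \ref{TH3}, $\pi_n$ extends to a place $\pi_{n+1}$ of $(C_{n+1},U(K_{n+1}))$ with values in $S_{n+1}$ such that $\pi_{n+1}(X_{n,s})=s$.

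Taking unions over $n$, we get an elementary extension $S'$ of $S$, a polynomial ring $C$ over $D$ with field of fractions $K$, and a place $\pi$ of $(C,U(K))$ with values in $S'$ such that $\pi(C)=S'$. With $\cO:=\cO(C,U(K))$, we define
$$R:=K\cap\widetilde\cO\supseteq C,$$
and we let $\rho:R\rightarrow S'$ be the restriction of $\pi$. It is surjective and $D$-linear. By Lemma \ref{L2}, each $f\in R$ with $\rho(f)\in U(S')$ is a unit of $R$. So $\Ker(\rho)\subseteq J(R)$.

Let $a,b\in R$ be nonzero and let $I:=\{a,b\}$. As $\bigl(\pi(at_I),\pi(bt_I)\bigr)$ is unimodular and $\pi(C)=S'$, there exist $u,v\in C$ such that $d:=ua+vb$ satisfies $\pi(dt_I)=1$. So $dt_I$ is a unit of $\widetilde\cO$. Hence $a/d=at_I/(dt_I)$ belongs to $K\cap\widetilde\cO=R$, and so does $b/d$. Thus $Ra+Rb=Rd$, and $R$ is a B\'ezout domain.

To prove $(2)\Rightarrow(3)$, we choose an ultrapower of $S$ which is isomorphic to an ultrapower of $S'$. The latter is an image of an ultrapower of $R$, which is a B\'ezout domain. Finally, if (3) holds, then an ultrapower of $S$ is a Hermite ring, hence so is $S$. Thus Theorem \ref{TH1} holds.

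\begin{remark}\normalfont\label{rem1}
If the Hermite ring $S$ is saturated and of uncountable cardinality $\lambda$, then $S$ itself has a B\'ezout lift. Indeed, we take $D=\mathbb Z$, enumerate $S$ in order type $\lambda$, and apply Theorem \ref{TH3} to one element at a time; all intermediate fields have cardinality less than $\lambda$.
\end{remark}

\subsection{Proof of Theorem \ref{TH2}}\label{S42}

The `if' part is clear. Let $S$ be a nonzero Hermite $\mathbb Q$-algebra. By a \textsl{variety} we mean a smooth integral quasi-projective $\mathbb Q$-scheme. We call a point $x:\Spec S\rightarrow Y$ of a variety $Y$ \textsl{good} if $x^*:\Pic(Y)\rightarrow\Pic(S)$ is trivial.

\begin{lemma}\label{L7}
Let $Y'$ be the blowup of a variety $Y$ along a smooth integral closed subscheme $Z$ of codimension $r\ge 2$. Then each good point $x$ of $Y$ lifts to a good point of $Y'$.
\end{lemma}

\begin{proof}
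Let $\mathcal J$ be the ideal sheaf of $Z$ and let $M$ be the finitely presented $S$-module that corresponds to $x^*\mathcal J$. As $Z$ is regularly embedded, $Y'=\textup{Proj}(\textup{Sym}\,\mathcal J)$. Also, $\Pic(Y')$ is generated by $\Pic(Y)$ and the tautological line bundle. So it suffices to find a surjective linear map $M\rightarrow S$.

The image of the natural map $\varepsilon:M\rightarrow S$ is a principal ideal $Sd$. Locally on $\Spec S$, either $d$ is a unit, or $M$ has generators $e_1,\ldots,e_r$ and the Koszul relations $f_ie_j-f_je_i$, where $f_i=\varepsilon(e_i)$. In the second case we write $f_i=df_i'$. The rule $e_i\mapsto f_i'$ respects the relations and defines a linear form whose product with $d$ is $\varepsilon$. So $\varepsilon\in d\,\Hom(M,S)$ holds locally, hence globally, and we write $\varepsilon=d\lambda_0$. Let $\fb$ be the annihilator of $d$. From $d\lambda_0(M)=Sd$ we get $\lambda_0(M)+\fb=S$.

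The $S/Sd$-module $N:=M/dM$ is the pullback of $\mathcal J/\mathcal J^2$, so it is projective of rank $r$. The reduction $\bar\lambda_0\in N^*$ of $\lambda_0$ is unimodular modulo $\fb$. By Lemma \ref{L1} there exist $b_i\in\fb$ and $\theta_i\in N^*$ such that $\bar\lambda_0+\sum_i b_i\theta_i$ is unimodular. As $b_id=0$, multiplication by $b_i$ induces a map $S/Sd\rightarrow\fb$, so $b_i\theta_i$ lifts to a linear map $M\rightarrow\fb$. Adding these maps to $\lambda_0$, we get $\lambda:M\rightarrow S$ with $\lambda(M)+Sd=S$ and $\lambda(M)+\fb=S$. As $d\fb=0$, $\lambda$ is surjective.
\end{proof}

We use Hironaka's theorem \cite{hir} in the following form: each rational function on a variety defines a morphism to $\mathbb P^1$ after finitely many blowups along smooth centers. We can assume that the centers are integral and of codimension at least $2$.

Assume now that $S$ is countable. We construct a tower $\Spec\mathbb Q=Y_0\leftarrow Y_1\leftarrow\cdots$ of varieties, with compatible good points $x_n$, using two kinds of steps.

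\smallskip
(i) Given $s\in S$, we take $Y_{n+1}:=Y_n\times\mathbb A^1$ and $x_{n+1}:=(x_n,s)$. This point is good as $\Pic(Y_n\times\mathbb A^1)=\Pic(Y_n)$.

(ii) Given $f\in\mathbb Q(Y_n)$, we take a composite $Y_{n+1}\rightarrow Y_n$ of blowups as above such that $f$ defines a morphism $Y_{n+1}\rightarrow\mathbb P^1$. We lift $x_n$ by Lemma \ref{L7}.

\smallskip\noindent
As $S$ and all the fields $\mathbb Q(Y_n)$ are countable, we can arrange that each $s\in S$ and each $f\in K:=\bigcup_n\mathbb Q(Y_n)$ is treated at some step.

Let $R$ be the subring of those $f\in K$ that, for large $n$, are regular on an open subset of $Y_n$ containing the image of $x_n$. The rule $\rho(f):=x_n^*(f)$ defines a homomorphism $\rho:R\rightarrow S$, which is surjective due to the steps (i). If $\rho(f)$ is a unit, then $f$ vanishes at no point of the image of $x_n$, so $f\in U(R)$. Thus $\Ker(\rho)\subseteq J(R)$.

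Let $a,b\in R$ be nonzero. For large $n$ there exists a line bundle $\mathcal L$ on $Y_n$ generated by two sections $\alpha,\beta$ with $\alpha/\beta=a/b$. As $x_n$ is good, $\alpha$ and $\beta$ pull back to a pair $(a',b')\in Um(S^2)$. Let $u,v\in R$ be such that $\rho(u)a'+\rho(v)b'=1$. After increasing $n$, $u\alpha+v\beta$ is a section that generates $\mathcal L$ near the image of $x_n$. So $d:=ua+vb$ is nonzero, and $a/d=\alpha/(u\alpha+v\beta)$ and $b/d=\beta/(u\alpha+v\beta)$ belong to $R$. Thus $R$ is a countable B\'ezout domain and Theorem \ref{TH2} holds.

\subsection{Proof of Corollary \ref{C1}}\label{S43}

Let $S$ be a nonzero Hermite ring and let $\rho:R\rightarrow S'$ be as in Theorem \ref{TH1}(2). Positive sentences are preserved by surjective homomorphisms. So one that holds in $R$ holds in $S'$, hence in $S$. As B\'ezout domains are Hermite rings and the zero ring satisfies all positive sentences, part (1) holds.

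A residual class that contains $S$ contains $S'$ and hence $R$. Applying this to the difference of two residual classes, we get part (2).

We have $R/J(R)\cong S'/J(S')$. The Jacobson radical is defined by a first order formula, so $J(S)=0$ implies $J(S')=0$. This gives the `if' part of (3), and the `only if' part is clear. The last sentence follows in the same way from Theorem \ref{TH2}.

\section{Explicit Hermite rings and the classes of Lorenzini}\label{S5}

We use rings of the kind introduced in \cite{GH1}. Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$ and let $\Omega:=\mathbb P^1(\mathbb F)$, a circle or a $2$-sphere. Let $S_{\mathbb F}$ be the ring of uniformly bounded sequences $(f_k)$ of continuous functions $\Omega\rightarrow\mathbb F$, modulo the sequences that converge uniformly to $0$. Let $L\subseteq\Omega\times\mathbb F^2$ be the tautological line bundle. We view the orthogonal projection $p$ onto $L$, via a constant sequence, as an idempotent $2\times 2$ matrix over $S_{\mathbb F}$. Its trace is $1$.

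\begin{proposition}\label{PR3}
The following properties hold:

\medskip \textbf{(1)} The ring $S_{\mathbb F}$ is a Hermite ring but not an \textsl{EDR}.

\smallskip \textbf{(2)} If $(a,b)\in Um(S_{\mathbb R}^2)$, then $a^2+b^2\in U(S_{\mathbb R})$.

\smallskip \textbf{(3)} For each $n\ge 2$, $S_{\mathbb C}$ is not an $(SU)_n$ ring.
\end{proposition}

\begin{proof}
(1) As $\dim_{\mathbb R}\Omega<\dim_{\mathbb R}\mathbb F^2$, each continuous map $\Omega\rightarrow\mathbb F^2$ is a uniform limit of maps that avoid $0$. So each pair in $S_{\mathbb F}^2$ is represented by a sequence $(a_k,b_k)$ for which $d_k:=(|a_k|^2+|b_k|^2)^{1/2}$ vanishes nowhere. The sequences $a_k':=a_k/d_k$ and $b_k':=b_k/d_k$ are bounded and $\overline{a_k'}a_k'+\overline{b_k'}b_k'=1$. Thus $S_{\mathbb F}$ is a Hermite ring.

The entries of $p$ generate the unit ideal. If $p$ had a Smith normal form, there would exist a row $\alpha$ and a column $\beta$ with $\alpha p\beta=1$. For large $k$, $p\beta_k$ would then be a nowhere vanishing section of the nontrivial bundle $L$, a contradiction.

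(2) If $ua+vb=1$, the Cauchy--Schwarz inequality shows that for large $k$ the functions $a_k^2+b_k^2$ are bounded below by a positive constant.

(3) Let $A$ be the $n\times n$ matrix obtained by bordering $p$ with zeros. Assume that $B:=AN$ is symmetric with $N\in GL_n(S_{\mathbb C})$. Then $B=AB$ and, by transposing, $B=BA^T$. Hence $ABA^TN^{-1}=A$. As $A$ has norm $1$ at each point of $\Omega$, the continuous matrix function $AB_kA^T$ vanishes nowhere for large $k$. The map $Z\mapsto AZA^T$ is a projection of $\mathbb C^n\otimes\mathbb C^n$ onto $L\otimes L$. So $L\otimes L$ has a nowhere vanishing section. This is impossible, as its degree is $-2$.
\end{proof}

\noindent\textbf{Proof of Corollary \ref{C2}.} Consider the Hermite rings which are not \textsl{EDR}s and in which $a^2+b^2$ is a unit for each unimodular pair $(a,b)$. They form a residual class, which contains $S_{\mathbb R}$. By Corollary \ref{C1}(2), it contains a B\'ezout domain $R$. Given $a,b,c,d\in R$, we write $(a+d,c-b)=(er,eq)$ with $(r,q)\in Um(R^2)$. Then $aq+br=cr-dq$, so the product
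$$\left[\begin{array}{cc} a & b\\ c & d\end{array}\right]\left[\begin{array}{cc} r & q\\ -q & r\end{array}\right]$$
is symmetric. The determinant $r^2+q^2$ of the second factor is a unit. Thus $R$ is an $(SU)_2$ ring and part (1) holds.

Let $R$ be a B\'ezout lift of an elementary extension of $S_{\mathbb C}$. For each $n\ge 2$, being an $(SU)_n$ ring is expressed by a positive sentence. It fails in $S_{\mathbb C}$, hence it fails in $R$. Thus part (2) holds.

\section{Open problems}\label{S6}

\noindent
\textbf{OP1.} Does each nonzero countable Hermite ring have a B\'ezout lift? In the proof of Theorem \ref{TH1}, saturation is used only to solve the system (a) to (d).

\noindent
\textbf{OP2.} Find explicit first order axioms for the rings that have an ultrapower which is a homomorphic image of a Pr\"ufer domain.

\noindent
\textbf{OP3.} Is each Hermite ring, up to elementary equivalence, a homomorphic image of a B\'ezout domain whose Krull dimension exceeds its own by at most $1$?

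\end{document}
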